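# Positive hypertrees and the girth of higher-order tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge3$ and all large $n$, we show that the maximum girth of a $k$-tournament on $n$ vertices that contains a cycle is exactly $\binom{n-1}{k-1}+1$. This disproves both conjectures of Leader and Tan on 3-tournaments and answers their question for every $k$. The result follows from a structure theorem: in every dimension at least two, there is a hypertree such that the boundary of every other face, suitably oriented, is a strictly positive combination of the boundaries of all its faces. The same hypertree gives perfect hypercuts over $\mathbb Q$ for all large $n$ in all these dimensions. It also proves the conjecture of Mathew, Newman, Rabinovich and Rajendraprasad on Hamiltonian fillings over $\mathbb Q$.

## 1. Introduction

Fix $d\ge2$. A *face* is a $(d+1)$-subset of a set of $n$ vertices. An oriented face $\sigma=(v_0,\dots,v_d)$ has boundary
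$$\partial\sigma=\sum_i(-1)^i(v_0,\dots,\widehat{v_i},\dots,v_d).$$
These boundaries span the space of $(d-1)$-cycles, which has dimension
$$r=\binom{n-1}{d}.$$
A *hypertree* [7] is a set of $r$ faces whose boundaries form a basis over $\mathbb Q$. In each of the following three problems, linear algebra gives an immediate upper bound, and the question is whether it is attained.

**Girth of tournaments.** A $(d+1)$-*tournament* is an orientation of all faces. Following Linial and Morgenstern [10], a *cycle* in a tournament is a nonempty set of faces whose boundaries sum to zero with positive weights. The *girth* is the least size of a cycle. If a cycle exists, the girth is at most $r+1$, by Carathéodory's theorem.

Leader and Tan [9] constructed 3-tournaments of girth $n(n-1)/3$ for $n\equiv0,3,4,7\pmod{12}$. They conjectured that this is optimal, and that the maximum girth is $(1/3+o(1))n^2$ in general. They also asked how close the linear algebra bound is to the truth for higher-order tournaments.

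**Hypercuts.** A *hypercut* is a minimal set of faces meeting every hypertree. It has at most $\binom n{d+1}-r+1$ faces, and is *perfect* if equality holds. Equivalently, its complement is an independent set of $r-1$ faces that is *shadowless*, meaning that it spans no other face. Linial, Newman, Peled and Rabinovich [11] constructed perfect hypercuts for $d=2$ when $n\ge5$ is prime and $\mathbb Z_n^*$ is generated by $-1$ and $2$. Artin's primitive root conjecture would give infinitely many such $n$.

**Hamiltonian cycles and fillings.** A minimal dependent set of faces has size at most $r+1$, and is a *Hamiltonian $d$-cycle* if equality holds. A *Hamiltonian filling* of a $(d-1)$-cycle $Z$ is an expression $Z=\sum_{b\in B}\lambda_b\partial b$, where $B$ is a hypertree and every $\lambda_b\ne0$.

Mathew, Newman, Rabinovich and Rajendraprasad [12] conjectured that, for large $n$, every nonzero rational $(d-1)$-cycle has a Hamiltonian filling. They proved this for $d=2$. For $d\ge3$ they obtained independent fillings, and minimal dependent sets, of size $r-O(n^{d-3})$.

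We settle all three problems for every $d\ge2$ and all large $n$ with one construction.

**Theorem 1.** *For every $d\ge2$ and all sufficiently large $n$, there are a hypertree $B$ and an orientation of all faces such that every face $\sigma\notin B$ satisfies*
$$\partial\sigma+\sum_{b\in B}P_{\sigma b}\,\partial b=0,$$
*where all the $P_{\sigma b}$ are strictly positive integers.*

Every real vector configuration has a basis and a choice of signs giving *nonnegative* coefficients, by a theorem of Camion [2]; see also Shannon [14]. The content of Theorem 1 is strict positivity. For graphs it fails whenever $n\ge4$.

**Corollary 2.** *For every $k\ge3$ and all sufficiently large $n$, the maximum girth of a $k$-tournament on $n$ vertices that contains a cycle is $\binom{n-1}{k-1}+1$.*

*Proof.* Take the tournament of Theorem 1 with $d=k-1$. It contains cycles. Consider any cycle, with weights $\lambda\ge0$. Since $B$ is independent, $\lambda_\sigma>0$ for some $\sigma\notin B$. Moreover $\lambda_b=\sum_{\sigma\notin B}\lambda_\sigma P_{\sigma b}>0$ for every $b\in B$. So the cycle has at least $r+1$ faces. ∎

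**Corollary 3.** *For every $d\ge2$ and all sufficiently large $n$, perfect hypercuts and Hamiltonian $d$-cycles exist over $\mathbb Q$.*

*Proof.* Every proper subset of $B$ is shadowless, and $B\cup\{\sigma\}$ is minimally dependent for every $\sigma\notin B$. ∎

**Theorem 4.** *For every $d\ge2$ and all sufficiently large $n$, every nonzero $(d-1)$-cycle over $\mathbb Q$ or $\mathbb R$ has a Hamiltonian filling. The filling can always be supported on a relabelled copy of the single hypertree $B$.*

We do not obtain an explicit threshold for $n$, and we do not address the separate conjecture of [12] over $\mathbb F_2$.

### Method

We regard $d$-sets as variables and faces as linear equations. We find $r-1$ faces whose solution space is spanned by a vector $\varphi$, and one more face on which $\varphi$ is nonzero but much smaller than on any remaining face. These $r$ faces form an almost singular basis, and this forces the required signs.

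Most variables are strung into *wires*, which tolerate the deletion of any of their inner members (§3). A small proportion of the variables carry out a computation (§§4–5). The computation puts the wires at very different scales, which prevents cancellation. It also contains *switches*, which let us tune its output exactly after it has been embedded (§§6–7).

Powers of two are used to prevent cancellation in [11]. Newman [13] combined repeated doubling with a local lemma identification of vertices to construct complexes with prescribed torsion. Linear systems are encoded by triangulated tubes in [3].

Besides standard concentration inequalities and, in §8, basic representation theory, we use two tools.

* **Existence of designs** [6, 8]. Fix $q>d$. If $m'$ is large and $\binom{q-i}{d-i}$ divides $\binom{m'-i}{d-i}$ for $0\le i<d$, then an $m'$-set has a family of $q$-subsets (*blocks*) covering each $d$-set exactly once. The divisibility conditions hold when $m'\equiv q\pmod{q!}$.
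* **The local lemma** [1, 4]. Suppose that each of finitely many events depends on at most $t$ members of a family of independent random variables. Suppose also that, for each variable, the events depending on it have total probability at most $1/(4t)$. Then with positive probability no event occurs.

## 2. Reduction to an almost singular basis

Write $n=m+1$ and take the vertex set $V\cup\{\infty\}$, where $V=\{1,\dots,m\}$. Call the $d$-subsets of $V$ *ridges*; there are $r$ of them. Call the $(d+1)$-subsets of $V$ *simplices*. The remaining faces are the *cones* $\tau\cup\{\infty\}$ over ridges $\tau$.

Let $U\cong\mathbb R^r$ be the space of alternating functions on ordered ridges. Extend each $u\in U$ by zero to tuples containing $\infty$. An oriented face then defines a linear form $\sigma(u)=u(\partial\sigma)$. The cone over $\tau$ gives $\pm u(\tau)$, and a simplex gives a signed sum over its $d+1$ facets.

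A $(d-1)$-cycle is determined by its coefficients on ridges. Hence these forms satisfy exactly the same linear relations as the boundaries $\partial\sigma$.

Fix integers $a,D,g$, depending only on $d$, with
$$2^a>40(d+1),\qquad D=(d+1)2^{a+1},\qquad 2^g\ge2dD^2.$$
In particular $g\ge a+5$. All constants implicit in $O(\cdot)$ depend only on $d$.

**Proposition 5.** *For large $m$ there are a set $A$ of $r-1$ oriented faces, an oriented face $b_0$, and an ordered ridge $\tau_0$ with the following properties.*

1. *The forms in $A$, together with $u\mapsto u(\tau_0)$, are a basis of $U^*$, with determinant $\pm2^a$ in ridge coordinates. Denote the dual basis by $\psi_b$ $(b\in A)$ and $\varphi$.*
2. *$|\psi_b(\tau)|\le10\,|b_0(\psi_b)|$ for all $b\in A$ and all ridges $\tau$.*
3. *$b_0(\varphi)=2^{-a}$, whereas $|\sigma(\varphi)|\ge1/4$ for every face $\sigma\notin A\cup\{b_0\}$.*
4. *$\max_\tau|\varphi(\tau)|\ge2^{\kappa r}$, where $\kappa=\kappa(d)>0$.*

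*Proof of Theorem 1 from Proposition 5.* Put $B=A\cup\{b_0\}$. Its forms have determinant $\pm2^ab_0(\varphi)=\pm1$. So $B$ is a hypertree, and every face is an integer combination of its members. Evaluating on the dual basis shows that every linear form $F$ satisfies
$$F=2^aF(\varphi)\,b_0+\sum_{b\in A}\bigl(F(\psi_b)-2^aF(\varphi)\,b_0(\psi_b)\bigr)\,b. \tag{1}$$

By property 2, $b_0(\psi_b)\neq0$. Reversing $b$ changes the sign of $\psi_b$, so we may orient each $b\in A$ to make $b_0(\psi_b)<0$. Orient each $\sigma\notin B$ to make $\sigma(\varphi)<0$. Then
$$|\sigma(\psi_b)|\le10(d+1)|b_0(\psi_b)|<2^a\sigma(\varphi)\,b_0(\psi_b).$$
Thus all coefficients in (1) are negative when $F=\sigma$. ∎

Sections 3–7 prove Proposition 5.

## 3. Wires

**Lemma 6.** *For every $0<\gamma<1$ there is an $L$ such that, for large $m$, the ridges can be partitioned into single ridges, called sources, and families, called wires, with the following properties.*

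* **(W1)** *A wire has the form $\{\rho\cup\{w\}:w\in G\}$, where $|\rho|=d-1$, $|G|=L$ and $\rho\cap G=\emptyset$. Two of its members are designated its entry and exit. The others are called inner ridges.*
* **(W2)** *In such a wire, $(\rho\setminus\{v\})\cup\{w,w'\}$ is a source for all $v\in\rho$ and all distinct $w,w'\in G$.*
* **(W3)** *Call the sources, entries and exits terminals. For $0\le i\le d-1$, every $i$-set lies in at most $\gamma m^{d-i}$ terminals.*

*Proof.* Take $L\ge4d^2/\gamma$. Add a bounded number of extra points to $V$ so that the enlarged set has a design with blocks of size $L^2$. Declare every ridge whose block contains an extra point to be a source.

Arrange each remaining block, independently and uniformly at random, as an $L\times L$ array. A ridge with two vertices in the same row of its block is a source.

For any other ridge $\tau$, let $w$ be its vertex in the highest row. Let $G$ be that row, and put $\rho=\tau\setminus\{w\}$. Assign $\tau$ to the wire defined by $\rho$ and $G$, whose entry and exit are given by the first and last columns. This gives (W1) and (W2).

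A ridge in one of these blocks is a terminal with probability at most $\bigl(\binom d2+2d\bigr)/L\le\gamma/2$. The blocks through a fixed $(d-1)$-set partition the remaining points, so only boundedly many contain an extra point. The other blocks contribute independent numbers of terminals through that set, each at most $L^2$. Hoeffding's inequality and a union bound give (W3) for $i=d-1$. The cases $i<d-1$ follow by summation. ∎

We choose $\gamma=\gamma(d)$ in §6. Number the sources $1,\dots,K_0$ and the wires $K_0+1,\dots,K$. Then $r/L\le K\le\gamma m^d$. Put $N=g(K+1)$.

## 4. A tunable linear system

We define a system with one input variable $z$ and two branches. Its three-term equations, other than the wire equations (2), are called *gates*. The symbol $:=$ gives a second name to an existing variable.

**First branch.** Put $p_0:=z$ and impose
$$p_i=p_{i-1}+p_{i-1}\quad(1\le i\le a),\qquad q_a=p_a+z,\qquad q_i=q_{i-1}+q_{i-1}\quad(a\ge i\ge1).$$
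The last $a$ equations determine $q_{a-1},\dots,q_0$ by halving. Put $x_0:=q_0$ and impose
$$x_i=x'_{i-1}+x'_{i-1}\qquad(1\le i\le N).$$
Here $x_i':=x_i$ unless $i=gj$ with $K_0<j\le K$. In that case $x_i'$ is a new variable, subject to the *wire equation*
$$x'_{gj}=x_{gj}+\sum_{l=1}^{K_0}c_{jl}\,x_{gl},\qquad c_{jl}\in\{0,\pm1\}. \tag{2}$$
The coefficients $c_{jl}$ will be determined in §7. Any expression like the right side of (2), with any coefficients in $\{0,\pm1\}$, is called a *wire sum of level $gj$*.

**Second branch.** Put $y_0:=z$. In stage $i$, for $1\le i\le N$, first use a gate to double $y_{i-1}$. Then apply, one after another, the switches $k\in\{0,\dots,N-a\}$ with $N-\lceil k/2\rceil=i$. There are at most two of these. Call the result $y_i$.

*Switch $k$* takes the current variable $y$ to a new variable $y''$ by the three gates
$$s_k+s_k'=y_{\lfloor k/2\rfloor},\qquad y'=y+s_k,\qquad y''=y'-s_k'.$$
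Its *setting* is one more equation, either $s_k=0$ or $s_k'=0$. Thus $y''=y\pm y_{\lfloor k/2\rfloor}$, with a sign of our choice.

Call $s_k,s_k'$ the *slack variables*, and the other variables of this branch the *running variables*. Every $y_{\lfloor k/2\rfloor}$ is computed before the first switch is applied.

**Output and levels.** The output is
$$\Omega=x_N+x_0-y_N.$$
The variables $p_i,q_i,x_i,x_i'$ and the running variables of stage $i$ have *level* $i$. The variables $s_k,s_k'$ have level $\lfloor k/2\rfloor$.

A *module* is the set of three gates of a switch, a single gate outside the switches, or the form $\Omega$. There are $O(1)$ variables at each level, and each variable occurs in $O(1)$ modules.

We also allow constants, called *errors*, to be added to the equations, including the settings. Given $z$ and the errors, the equations determine the other variables one at a time. The coefficient of the variable being determined is $\pm2$ in the $a$ halving equations and $\pm1$ in all the others.

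**Lemma 7.** *For any coefficients $c_{jl}$, there are settings for which the following hold.*

**(a)** *If $z=1$ and there are no errors, then $\Omega=2^{-a}$. Every variable or wire sum of level $i$ lies in $[2^{i-1},2^{i+1}]$, apart from the slack variables set to zero. Also $x_{gl}=(1+2^{-a})2^{gl}$ for $l\le K_0$.*

**(b)** *In this solution, consider a signed sum of at most $d+1$ variables of one module, with repetitions allowed. Either it is zero, or its absolute value lies in $[2^i/D,\,D2^i]$, where $i$ is the level of some variable of that module.*

**(c)** *If $z=0$ and there is just one error, equal to $\pm1$, then $|\Omega|\ge1/2$. Every variable and every wire sum then has absolute value at most $8|\Omega|$.*

*Proof.* We begin with two propagation estimates.

Suppose that $x_i'=\eta$, that the $x$-variables of lower level vanish, and that there are no later errors. Each $x_{gl}$ with $l\le K_0$ is then $0$ or $\eta2^{gl-i}$. So the sum over $l$ in (2) has absolute value at most
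$$|\eta|2^{gj-i}\cdot2^{1-g(j-K_0)}.$$
Summing over $j$, we see that every later $x$-variable or wire sum of level $t$ equals
$$\eta2^{t-i}(1+\xi),\qquad|\xi|\le2^{2-g}. \tag{3}$$

Next suppose that a running variable of level $i$ equals $\eta$, that $y_0,\dots,y_{i-1}$ vanish, and that there are no later errors. Each $y_{\lfloor k/2\rfloor}$ is then $0$ or $\eta2^{\lfloor k/2\rfloor-i}$. So every later running variable of level $t$ equals
$$\eta2^{t-i}(1+\xi),\qquad|\xi|\le\sum_{k=0}^{N-a}2^{k-N}\le2^{1-a}. \tag{4}$$

(a) Here $x_0=1+2^{-a}$, and the size bounds follow from (3) and (4). The value $x'_{gK}$ is an integer multiple of $x_0$. Hence $x_N=2^gx'_{gK}$ is an even integer. By (3),
$$|x_N+1-2^N|\le2^{N-a}+2^{N+3-g}+1<2^{N-a+1}.$$
On the other hand,
$$y_N-2^N=\sum_{k=0}^{N-a}\pm2^k,$$
and the settings can make this any odd integer of absolute value less than $2^{N-a+1}$. Choose them so that $y_N=x_N+1$. Then $\Omega=2^{-a}$.

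(b) There are four kinds of module.

* For a doubling or halving gate, the sum is $\alpha$ times the smaller variable, where $\alpha$ is an integer and $|\alpha|\le2(d+1)$.
* For $q_a=p_a+z$, the sum is an integer of absolute value at most $D$. Use level $0$.
* For switch $k$, applied in stage $i$, the sum is $\alpha y+\alpha' y_{\lfloor k/2\rfloor}$ with integers $|\alpha|,|\alpha'|\le d+1$. We have $y\ge2^{i-1}$ and $y_{\lfloor k/2\rfloor}\le2^{i-a}$. Use level $i$ if $\alpha\ne0$, and level $\lfloor k/2\rfloor$ otherwise.
* For the output, the sum is $\alpha x_N+\alpha'$ with $\alpha\in\mathbb Z$, $|\alpha|\le d+1$, $\alpha'\in2^{-a}\mathbb Z$ and $|\alpha'|\le2(d+1)$. Use level $N$ if $\alpha\ne0$, and level $0$ otherwise.

(c) Since $z=0$, the branch without the error vanishes.

Suppose that the error is in an equation for the $p_i$ or $q_i$. These variables then have absolute value at most $2^a$, and $|x_0|\ge2^{-a}$. By (3), $|\Omega|\ge2^{N-1}|x_0|\ge2^a$. All $x$-variables and wire sums have absolute value at most $2^{N+1}|x_0|$, so the claim holds.

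Any other error in the first branch puts us in the situation of (3), with $|\eta|=1$ and $\Omega=x_N$. The claim follows.

An error in the second branch makes the result of the affected doubling or switch equal to some $\eta\in\{\pm1,\pm2\}$. All variables of that module have absolute value at most $|\eta|$. Now apply (4), noting that $\Omega=-y_N$ and that each slack variable of another switch $k$ equals $0$ or $y_{\lfloor k/2\rfloor}$. ∎

## 5. The template

We represent the gates by an abstract $d$-dimensional complex, the *template*. It does not depend on the coefficients $c_{jl}$ or on the settings. We call its members of sizes $d$ and $d+1$ ridges and simplices too. It is made of three kinds of *pieces*.

**Hubs.** For each variable that is not slack, take an ordered ridge on $d$ new vertices. This is the variable's *hub*.

**Cores.** Each module has a *core* on new vertices. For a single gate or the output, the core is a simplex $\{v_0,\dots,v_d\}$. Its facets omitting $v_0,v_1,v_2$ are assigned to the three terms.

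For switch $k$, start with such a simplex, assigning those facets to $y_{\lfloor k/2\rfloor},s_k,s_k'$ respectively. Call the last two facets *slack ridges*. Join each slack ridge to its own new vertex. The resulting simplex represents the other gate containing that slack variable. Assign two more of its facets, including the one omitting $v_0$, to the other two terms of this gate.

The assigned facets that are not slack are *ports*. The unassigned facets are *null*. Every null or slack ridge of a core contains $v_0$.

Order the assigned facets and orient the simplices so that, when the null ridges have value zero, each simplex gives the form of its gate, or gives $\Omega$. This is possible because $d\ge2$, so a transposition reverses the sign of a facet. In a switch, treat the central simplex first, and orient the other two to fit their slack ridges.

**Tubes.** Join each port to the hub of its variable by a *tube*. The tube has layers $0,\dots,2d$, each an ordered $d$-tuple. Layer $0$ is the hub, layer $2d$ is the port, and the other layers consist of new vertices.

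Starting from layer $0$, replace coordinates $1,\dots,d$, one at a time, by those of layer $1$. Continue in this way until layer $d$ is reached. Do the same from layer $2d$ down to layer $d$. This produces a sequence of ordered ridges from the hub to the port.

The union of two consecutive ridges $h,h'$ is a simplex of the tube, called a *step*. Its other $d-1$ facets are declared null. When those have value zero, the form of the step is $\pm(u(h')-u(h))$.

Call the template ridges that are not null *live*. Each live ridge carries one variable. The template has the following properties.

* **(T1)** There are $O(K)$ pieces. Each has $O(1)$ vertices and meets $O(1)$ other pieces. Every null ridge lies in exactly one simplex.
* **(T2)** In the 1-skeleton, hub vertices have distance at least $2d$ from core vertices. Different hubs have distance at least $4d$.
* **(T3)** A $(d+1)$-set all of whose facets are template ridges is a template simplex.

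Only (T3) needs comment. Such a set is a clique in the 1-skeleton, so it lies in a single core or tube. Each core or tube is built from a ridge by repeatedly joining a new vertex to an existing ridge. In such a complex every $(d+1)$-clique is a simplex, as one sees by considering its last vertex.

**Guards.** Suppose that two live ridges share $d-1$ vertices and that their union is not a template simplex. By (T3), some facet of the union is not a template ridge. For each such pair, choose one such facet and call it a *guard*.

**Pinning.** We prescribe the images in $V$ of certain hubs.

* For $j\le K_0$, pin the hub of $x_{gj}$ to source $j$, in any order.
* For a wire $j$, pin the hubs of $x_{gj}$ and $x'_{gj}$ to its entry and exit. Order both as $(\rho,w)$, using a fixed order of $\rho$.

Every terminal is thus used exactly once. Vertices that are not pinned are *free*.

**Related objects.** An *object* is a live template ridge or an inner ridge of a wire. For bookkeeping, regard each inner ridge as having its own $d$ abstract vertices, pinned to their actual positions. Give each object $h$ a set $\Lambda(h)$ of levels:

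* If $h$ is an inner ridge of wire $j$, put $\Lambda(h)=\{gj\}$.
* If $h$ contains a hub vertex, $\Lambda(h)$ consists of the level of that hub's variable.
* Otherwise $h$ lies in a core or in a tube leading to that core. Then $\Lambda(h)$ is the set of levels of the variables in the corresponding module.

Distinct objects $h,h'$ are *related* if $|i-i'|<g$ for some $i\in\Lambda(h)$ and $i'\in\Lambda(h')$. Each object is related to $O(L)$ others.

## 6. Embedding the template

**Lemma 8.** *If $\gamma=\gamma(d)$ is small enough and $m$ is large, the pinning extends to a map $f$ from all template vertices to $V$ with the following properties.*

* **(E1)** *The map is injective on each simplex. Distinct template ridges have distinct images, and no guard has the same image as a template ridge.*
* **(E2)** *If $h,h'$ are related and $v\in h$, $v'\in h'$ are distinct and not both pinned, then $f(v)\ne f(v')$.*
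* **(E3)** *No simplex in $V$ has all its facets among the images of null and slack ridges.*

*Proof.* **Step 1: a family of ridges containing no simplex.** Direct each pair in $V$ at random. Colour each pair whose difference is $\pm1\pmod5$ red with probability $1/2$, and colour all remaining pairs blue. Make all choices independently.

Put $\beta=4^{-2d}/20$. By Chernoff's inequality and a union bound, we can fix an outcome with the following extension property. Prescribe a residue modulo $5$ for a new vertex, and prescribe the directions and colours of its pairs with at most $2d$ given vertices. Provided red is prescribed only where the residues allow it, at least $2\beta m$ vertices meet the prescription.

Call a ridge *admissible* if one of its vertices beats all its other vertices and exactly one of these $d-1$ arcs is red. We claim that no simplex $\sigma$ has all facets admissible.

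For $d=2$, such a simplex would be a red triangle, which the residues exclude. Let $d\ge3$, and suppose first that no vertex beats all the others in $\sigma$. For each $v\in\sigma$, the winner of $\sigma\setminus\{v\}$ then loses to $v$ and to no other vertex of $\sigma$. These winners are distinct, so every vertex loses exactly once. This gives $\binom{d+1}2=d+1$, which is false.

So some vertex beats all $d$ others, and any $d-1$ of these arcs include exactly one red arc. Omitting a red arc shows that there are two red arcs in all. Since $d\ge3$ there is also a blue arc, and omitting it gives a contradiction. This proves the claim.

**Step 2: a random map.** Assign residue $0$ to the free hub vertices and to each $v_0$. Assign residue $1$ to the other core vertices. In each tube, assign residues so that corresponding coordinates of consecutive layers differ by $\pm1$. This is possible because any two vertices of a 5-cycle are joined by a walk of any even length at least $4$.

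Process the free vertices one at a time: first the hubs, then the cores, and then the tubes. Begin each core with $v_0$. In a tube, use the layer order $1,2d-1,2,2d-2,\dots,d$, and the coordinate order within each layer. We impose two requirements on the images.

* A core vertex beats all earlier vertices of its core. Its arc to $v_0$ is red, and its other such arcs are blue.
* An interior tube vertex beats the other vertices of the step that introduces it. Its arc to the vertex it replaces is red, and its other such arcs are blue. In layer $d$, this applies to both steps that introduce it.

Choose each image uniformly among the vertices that have the assigned residue, satisfy these requirements, and differ from the images of earlier vertices of the same piece. For this purpose a tube includes its two ends.

Each prescription involves at most $2d$ earlier vertices. Their images are distinct, since no prescription involves both ends of a tube. So there are always at least $\beta m$ choices. The resulting map is injective on simplices and sends every null or slack ridge to an admissible ridge. Hence (E3) always holds.

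Any $t$ distinct free vertices take prescribed images with probability at most $(\beta m)^{-t}$. Two distinct vertices, not both pinned, have the same image with probability at most $1/(\beta m)$.

Generate the choices from independent random seeds, one for each piece. The image of a vertex depends on at most three seeds: that of its piece and, in a tube, those of the hub and core at its ends. Each seed affects $O(1)$ vertices.

**Step 3: the local lemma.** The bad events are the individual failures of (E2) and the coincidences $f(h)=f(h')$ forbidden by (E1). Each depends on $O(1)$ seeds. Two pinned hubs never coincide.

Fix a seed. The failures of (E2) that depend on it have total probability $O(L/m)$. In a failure of (E1) that depends on it, one of the two sets, say $h$, has a free vertex affected by the seed. There are $O(1)$ choices for this ridge or guard $h$. Fix one and sum over $h'$.

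Only $O(1)$ sets $h'$ meet $h$. For these, $h\cup h'$ has diameter at most $4$, so its pinned vertices lie in one hub. The coincidence therefore requires a collision involving a free vertex, and has probability $O(1/m)$.

Now let $h'$ be disjoint from $h$. Let $P,P'$ be the images of the pinned vertices of $h,h'$, and put $i=|P\cap P'|\le d-1$. There are at most $m^{d-|P\cup P'|}$ possible common images. Hence
$$\Pr[f(h)=f(h')]=O\bigl(m^{d-|P\cup P'|}\,m^{-(d-|P|)-(d-|P'|)}\bigr)=O(m^{i-d}).$$
If $i\ge1$, then $h'$ meets a hub pinned to a terminal containing $i$ points of $P$. By (W3), there are $O(\gamma m^{d-i})$ such $h'$. If $i=0$, there are $O(K)=O(\gamma m^d)$ choices.

The bad events depending on a given seed thus have total probability $O(\gamma)+O(L/m)$. The implicit constants do not depend on $\gamma$ or $L$. Choose $\gamma$ small and then $m$ large, and apply the local lemma. ∎

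## 7. Proof of Proposition 5

Fix $f$ as in Lemma 8. By (E1), the image of each template ridge other than a pinned hub is an inner ridge of a wire. Delete these ridges from their wires. From now on, "wire" and "inner ridge" refer to what remains. Every ridge in $V$ is now either the image of a unique template ridge or an inner ridge, and not both.

List the members of each wire as $\rho\cup\{w_0\},\dots,\rho\cup\{w_t\}$, beginning with the entry and ending with the exit. Its *wire faces* are the simplices $\rho\cup\{w_{i-1},w_i\}$. By (W2), the form of such a face, suitably oriented, is
$$u(\rho,w_i)-u(\rho,w_{i-1})+(\text{a signed sum of the values on }d-1\text{ sources}). \tag{5}$$
Within a wire, different pairs $\{w,w'\}$ involve disjoint sets of sources. Summing (5) along wire $j$ and equating to zero therefore gives an equation of the form (2). This defines the coefficients $c_{jl}$. Now choose the settings by Lemma 7.

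Let $b_0$ be the image of the output simplex, and let $\tau_0$ be the image of the hub of $z$. Let $A$ consist of:

* all wire faces;
* the images of all template simplices except the output simplex;
* the cones over the images of null ridges;
* the cones over the images of those slack ridges whose variables are set to zero.

### Property 1

Prescribe arbitrary values for the forms in $A$ and for $u(\tau_0)$. The cones determine the values on null ridges. The steps of each tube then determine its live ridges successively from its hub. In each wire, all faces but the last determine the inner ridges from the entry and the sources.

Each of these eliminations removes one equation and one unknown with coefficient $\pm1$. The remaining unknowns are the values on hubs and slack ridges. The remaining equations are exactly the system of §4, with errors and a prescribed input $z$. So the full system is square, with determinant $\pm2^a$. In particular, $A$ consists of $r-1$ distinct faces.

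### Property 2

The vector $\psi_b$ is obtained by prescribing the value $1$ for $b$, and $0$ for $z$ and all other members of $A$.

Suppose first that $b$ is a step of a tube leading to the output core, or a cone over a null ridge of such a tube or of that core. Then all variables of the system vanish. All ridge values have absolute value at most $1$, and $|b_0(\psi_b)|=1$.

Otherwise exactly one equation of the system receives an error, equal to $\pm1$, and $b_0(\psi_b)=\Omega$. Every ridge value differs by at most $1$ from zero, a variable, or a wire sum. Lemma 7(c) gives
$$|\psi_b(\tau)|\le8|\Omega|+1\le10|\Omega|.$$

### Properties 3 and 4

The vector $\varphi$ corresponds to $z=1$ with no errors. It vanishes on null ridges. On a live ridge it equals the variable carried by that ridge. On an inner ridge of wire $j$ it equals a wire sum of level $gj$.

By Lemma 7(a), $b_0(\varphi)=2^{-a}$. Also $x_N\ge2^{N-1}\ge2^{r/L}$, which proves property 4.

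It remains to show that $|\sigma(\varphi)|\ge1/4$ for every $\sigma\notin A\cup\{b_0\}$. For cones this follows from Lemma 7(a). So let $\sigma$ be a simplex.

**Case 1: two facets of $\sigma$ belong to the same wire.** Then $\sigma=\rho\cup\{w_i,w_{i'}\}$ with $i'\ge i+2$. Orient $\sigma$ as in (5) and subtract the wire faces between $w_i$ and $w_{i'}$. This expresses $\sigma(\varphi)$ as a nonempty signed sum of values on distinct sources. These values are $(1+2^{-a})2^{gl}$ for distinct $l$. Hence $|\sigma(\varphi)|\ge1$.

**Case 2: no two facets of $\sigma$ belong to the same wire.** The facets of $\sigma$ that are not null are images of objects. Let $H$ be the graph on these objects in which related objects are adjacent.

*Claim. Adjacent objects $h,h'$ in $H$ are template ridges sharing $d-1$ vertices.*

Their images share $d-1$ vertices, so the claim holds if $f$ is injective on $h\cup h'$. Suppose it is not. By (E2), two distinct pinned vertices, one in $h$ and one in $h'$, have the same image. They belong to different pinned ridges, each a hub or an inner ridge.

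It follows that $\Lambda(h)=\{gj\}$ and $\Lambda(h')=\{gj'\}$ for some $j,j'$. Relatedness forces $j=j'$. The two pinned ridges are therefore different members $\rho\cup\{w\}$ and $\rho\cup\{w'\}$ of wire $j$.

The objects $h,h'$ are disjoint, by (T2) and our convention on inner ridges. By (E2), all $d-1$ common vertices of their images come from pinned vertices, so they form the set $\rho$. But a tube leaving an entry or exit drops a vertex of $\rho$ at its first step. Hence $h,h'$ are the two members of the wire themselves. This contradicts the assumption of Case 2 and proves the claim.

For a component $J$ of $H$, let $S_J$ be the contribution of its facets to $\sigma(\varphi)$. We show that
$$S_J=0\quad\text{or}\quad 2^i/D\le|S_J|\le D2^i\ \text{ for some }i\in\bigcup_{h\in J}\Lambda(h). \tag{6}$$
By the claim, an inner ridge is a component by itself, and (6) then follows from Lemma 7(a).

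For any other component, the union of its ridges is connected in the template, with diameter at most $d+1<2d$. If this union contains no core vertex, all the ridges carry the same variable, and Lemma 7(a) gives (6). If it contains a core vertex, then by (T2) it contains no hub vertex. It then lies in that core and its tubes, and Lemma 7(b) gives (6).

The levels in (6) for different components differ by at least $g$. So the nonzero contribution of highest level exceeds each of the others in absolute value by a factor of at least $2^g/D^2\ge2d$. There are at most $d$ others. Therefore
$$|\sigma(\varphi)|\ge\tfrac12\max_J|S_J|.$$
It suffices to find a component with $|S_J|\ge1/2$.

Suppose that $H$ has no edges. By (E3), some facet of $\sigma$ is neither null nor slack. By Lemma 7(a), this facet gives the required component.

Suppose instead that $H$ has an edge $hh'$. By the claim, $f$ maps $h\cup h'$ bijectively onto $\sigma$. Since $\sigma\notin A\cup\{b_0\}$, the set $h\cup h'$ is not a template simplex, so it has a guard. The image of this guard is a facet of $\sigma$, and by (E1) it is an inner ridge. It is a component by itself, and its value is at least $1/2$ in absolute value.

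This completes the proof of Proposition 5, and hence of Theorem 1. ∎

## 8. Hamiltonian fillings

*Proof of Theorem 4.* Regard a nonzero $(d-1)$-cycle $Z$ as the linear form $Z(u)=u(Z)$. Property 2 gives
$$|Z(\psi_b)|\le10\|Z\|_1\,|b_0(\psi_b)|.$$
Since $2^a>10$, formula (1) shows that all coefficients of $Z$ in the basis $B$ are nonzero whenever
$$|Z(\varphi)|\ge\|Z\|_1. \tag{7}$$
It suffices to show that some relabelling $\pi Z$, with $\pi\in S_n$, satisfies (7).

The space of $(d-1)$-cycles is the $d$th exterior power of the standard representation of $S_n$. It is absolutely irreducible [5, Proposition 3.12] and has dimension $r$.

Regard $\varphi$ as a function on all oriented $d$-sets, and let $\zeta$ be its orthogonal projection onto this space. Pairing $\zeta$ with the boundary of a cone and using property 4 gives
$$\|\zeta\|_2^2\ge\frac{4^{\kappa r}}{d+1}.$$
By Schur orthogonality and the Cauchy–Schwarz inequality,
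$$\frac1{n!}\sum_{\pi\in S_n}\bigl((\pi Z)(\varphi)\bigr)^2=\frac{\|Z\|_2^2\,\|\zeta\|_2^2}{r}\ge\frac{4^{\kappa r}}{(d+1)\,r\binom nd}\,\|Z\|_1^2.$$
The last fraction exceeds $1$ for large $n$, independently of $Z$. Hence some $\pi Z$ satisfies (7), and $Z$ has a Hamiltonian filling supported on $\pi^{-1}B$. If $Z$ is rational, so are the coefficients of the filling. ∎
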